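\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dgn}{\trianglerighteq}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the restriction problem for powers of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No algorithm decides, given two tensors $T,S$ of order $16$ with entries in $\{0,1\}$, whether some Kronecker power of $T$ restricts to the same power of $S$. This holds over every field. It remains true if we allow catalysts, degenerations, or an auxiliary tensor of subexponential size on twelve of the sixteen factors. In quantum terms, many-copy and catalytic convertibility of sixteen-party pure states by stochastic local operations are undecidable, even for stabilizer states. The proof rests on a rigidity theorem that extracts random variables from a catalytic degeneration. Through it, the geometry of almost entropic polymatroids becomes an obstruction to tensor restriction.
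\end{abstract}

\maketitle

\section{Introduction}

Restriction is the basic way to compare tensors. For $T\in V_1\otimes\dots\otimes V_k$ and $S\in V'_1\otimes\dots\otimes V'_k$, one writes $T\ge S$ if $S=(A_1\otimes\dots\otimes A_k)T$ for some linear maps $A_v$. In algebraic complexity this is a reduction between multilinear problems \cite{BCS}. Over $\mathbb{C}$ it says that $k$ parties can turn the state $T$ into the state $S$, with positive probability, by local operations and classical communication (SLOCC) \cite{DVC}.

Over an algebraically closed field, $T\ge S$ can be decided by solving polynomial equations. But one cannot cancel Kronecker products $\boxtimes$ in this relation: an impossible conversion may become possible for many copies at once, or in the presence of a catalyst \cite{CCDJW}. We show that these stable forms of restriction cannot be recognized. By the \emph{size} of a tensor we mean the largest dimension of its factors.

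\begin{thm}\label{thm:main}
Fix a field. Each of the following properties of a pair $T,S$ of tensors of order $16$ with entries in $\{0,1\}$ is undecidable.
\begin{enumerate}
\item $T^{\boxtimes n}\ge S^{\boxtimes n}$ for some $n\ge1$.
\item $T\boxtimes C\ge S\boxtimes C$ for some tensor $C\ne0$.
\item For every $\eta>0$ there are $n\ge1$ and a tensor $D$ of size at most $2^{\eta n}$, whose first four factors are one-dimensional, such that $T^{\boxtimes n}\boxtimes D\ge S^{\boxtimes n}$.
\end{enumerate}
The same holds with degeneration in place of restriction. If the order is part of the input, then $T$ and $S$ may be taken to be products of GHZ states.
\end{thm}

We construct pairs of tensors for which any conversion of these kinds forces a certain polymatroid to be almost entropic. We then apply Yashfe's theorem that almost entropic partial Dowling geometries carry a group structure \cite{Yashfe}. The difficulty is that a restriction is built from arbitrary linear maps, whose contributions may cancel, and that nothing is known about the catalyst. There is no probability space in sight, and one has to be produced.

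It follows that there is no computable bound on the number of copies or on the size of the catalyst that a conversion needs. Exact many-copy convertibility by deterministic local operations and classical communication (LOCC) is undecidable as well (Corollary~\ref{cor:locc}).

Two natural strengthenings are \emph{not} proved here. Strassen's asymptotic preorder \cite{Strassen} is property (3) without the condition on the first four factors, and our proof needs that condition (Remark~\ref{rem:slack}). The orders $3,\dots,15$ are also left open.

\subsection*{Related work}

Undecidability for exact entropic problems was established by Li \cite{Li} and by K\"uhne and Yashfe \cite{KY}. Yashfe \cite{Yashfe} treated limits of entropy functions, by means of a Desargues theorem for almost entropic polymatroids. R.~Chen has since shown that unconditional information inequalities are undecidable, and has classified the closed linear images of the almost entropic cone \cite{Chen1,Chen2}. Those results concern random variables and subspace arrangements. I know of no earlier undecidability result for the properties in Theorem~\ref{thm:main}.

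Entanglement catalysis was discovered by Jonathan and Plenio \cite{JP}, and its stochastic multipartite form appears in \cite{CCDJW}. For two parties, restriction is decided by matrix rank, and catalytic LOCC has an explicit criterion \cite{Turgut}. Vrana and Christandl computed the asymptotic rate at which a product of GHZ states yields a GHZ state shared by all parties \cite{VC}. Strassen's duality \cite{Strassen} describes asymptotic restriction by monotones, some of which are known explicitly \cite{CVZ,ALP}. Fritz \cite{Fritz} gives sufficient conditions for many-copy and catalytic comparison, in terms of strict inequalities between monotones. Our examples lie where some monotones are equal.

Several of our ingredients are borrowed. The masking of variables in Section~\ref{sec:groups} follows the passage from matroids to index coding in \cite{ESG}. The protocol in Lemma~\ref{lem:yes} is the quantum simulation of linear network codes from \cite{KLNR}. Operator algebras attached to a tensor are a standard tool for studying its decompositions and degenerations; see \cite{Wilson,JLP}. The estimates in Section~\ref{sec:sixteen} are in the style of entropic sumset calculus \cite{Tao}.

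\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:coding} attaches a pair of tensors to a coding problem, and Section~\ref{sec:rigidity} proves the rigidity theorem for such pairs. Section~\ref{sec:groups} encodes the word problem as a coding problem, and Section~\ref{sec:sixteen} reduces the number of parties to sixteen. The pieces are assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensors}

All vector spaces are finite-dimensional. For a finite set $X$, the standard basis vectors of $\F^X$ are written $[x]$, and $\pi_x$ is the coordinate projection onto $\F[x]$, the line spanned by $[x]$. If $R\in V_1\otimes\dots\otimes V_k$ and $a\in\End(V_v)$, then $a\cdot_vR$ is the result of applying $a$ to the factor $v$. The tensor $R$ is \emph{concise in the factor $v$} if $a\cdot_vR=0$ implies $a=0$. It is \emph{concise} if this holds for all $v$. A nonzero tensor becomes concise when its factors are replaced by suitable subspaces.

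The Kronecker product of $R\in\bigotimes_vV_v$ and $R'\in\bigotimes_vV'_v$ is $R\otimes R'$, regarded as a tensor $R\boxtimes R'\in\bigotimes_v(V_v\otimes V'_v)$ of the same order. A \emph{GHZ state} is a tensor equal to $[0]\otimes\dots\otimes[0]+[1]\otimes\dots\otimes[1]$ on some nonempty set of factors, the remaining factors being one-dimensional.

\begin{defn}
The tensor $T$ \emph{degenerates} to $S$, written $T\dgn S$, if there are matrices $A_v$ of Laurent polynomials in $\eps$ such that $(\bigotimes_vA_v)T=S+O(\eps)$.
\end{defn}

Every restriction is a degeneration. Both relations are transitive, and both are compatible with direct sums, Kronecker products and field extensions \cite[Ch.~14--15]{BCS}.

\subsection{Entropy}

Random variables take finitely many values, and logarithms are to base $2$. A family $(X_i)_{i\in E}$ has the entropy function $I\mapsto H(X_I)$ on subsets of $E$. Limits of such functions are called \emph{almost entropic polymatroids}. They form a closed convex cone \cite{Yeung}. In particular $I\mapsto H(X_I\mid Z)$ is almost entropic, since it is an average of entropy functions.

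The \emph{total correlation} of $X_1,\dots,X_k$ is
\[
\TC(X_1,\dots,X_k)=\sum_iH(X_i)-H(X_1,\dots,X_k).
\]
It is nonnegative, and it does not increase when each $X_i$ is replaced by a function of $X_i$.

\section{Coding problems and their tensors}\label{sec:coding}

A linear map $U\to U'$ acts coordinatewise on $U^n$, and we keep the same name for this extension.

\begin{defn}
A \emph{coding problem} $\cP$ consists of two $\F_2$-vector spaces $U,W$ and a finite list of \emph{parties}. A party $v$ is a pair $(p_v,q_v)$ of surjective linear maps $p_v:U\to U_v$ and $q_v:W\to W_v$. We say that $v$ \emph{sees} $p_v$ and \emph{wants} $q_v$. It is \emph{tight} if $\dim U_v=\dim W_v$.

A \emph{linear solution of length $n$} is a linear map $\varphi:W^n\to U^n$ such that, for every $v$, the value $q_vw$ is a function of $p_v\varphi w$. The \emph{defect} of $\cP$ is
\[
\Delta(\cP)=\inf\ \frac1n\max_vH(q_v\omega\mid p_v\xi).
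\]
The infimum is over all $n\ge1$ and all jointly distributed pairs $(\omega,\xi)$, with $\omega$ uniform on $W^n$ and $\xi$ taking values in $U^n$.
\end{defn}

For such a pair and a tight party $v$ we have $H(p_v\xi)\le H(q_v\omega)$. Therefore
\begin{equation}\label{eq:tight}
H(p_v\xi\mid q_v\omega)\le H(q_v\omega\mid p_v\xi).
\end{equation}

\begin{defn}
A \emph{pair of charts} for $\cP$ is a pair of tight parties $(\alpha,\id_W)$ and $(\beta,\id_W)$ with $\ker\alpha\cap\ker\beta=0$. The problem is \emph{standard} if, for some pair of charts,
\begin{itemize}
\item parties $1$ and $2$ both equal $(\alpha,\id_W)$,
\item parties $3$ and $4$ both equal $(\beta,\id_W)$,
\item party $5$ equals $(\id_U,0)$.
\end{itemize}
The tensors of a standard problem are
\[
T_\cP=\sum_{u\in U}\bigotimes_v\,[p_vu],\qquad S_\cP=\sum_{w\in W}\bigotimes_v\,[q_vw].
\]
\end{defn}

A problem with a pair of charts is made standard by repeating the charts and adding the party $(\id_U,0)$. This changes neither its linear solutions nor its defect.

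Both tensors have entries in $\{0,1\}$, because $p_5$ and $q_1$ are injective. We regard them as tensors over an arbitrary field $\F$. Over $\mathbb{C}$ they are uniform superpositions over binary linear codes, and hence stabilizer states. Their $n$-th Kronecker powers are the tensors of the standard problem on $U^n,W^n$. If all $p_v,q_v$ are coordinate projections, each of the two tensors is a product of GHZ states, one for each coordinate.

\begin{lem}\label{lem:yes}
Suppose a standard problem $\cP$ has a linear solution of length $n$. Then $T_\cP^{\boxtimes n}\ge S_\cP^{\boxtimes n}$ over every field. Over $\mathbb{C}$, the corresponding conversion of normalized states can be performed with certainty by LOCC.
\end{lem}

\begin{proof}
Let $\varphi$ be the solution. It is injective, since party $1$ recovers $w$. Let $A_v$ send $[p_v\varphi w]$ to $[q_vw]$, and all other basis vectors to zero. Then $A_5$ kills the terms with $u\notin\varphi(W^n)$, and the term with $u=\varphi w$ is sent to $\bigotimes_v[q_vw]$. This proves the first claim.

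For the second, party $5$ measures the coset of $u$ modulo $\varphi(W^n)$ and announces a representative $u^0$. Each party $v$ subtracts $p_vu^0$, which leaves $\sum_w\bigotimes_v[p_v\varphi w]$. After a local change of basis, party $v$ holds $[q_vw]\otimes[r_vw]$ for some linear map $r_v$. It measures its second register in the Fourier basis and announces the outcome $t_v$. The term indexed by $w$ acquires the sign $(-1)^{\sum_vt_v\cdot r_vw}$. Party $1$ holds $w$ and removes this sign.
\end{proof}

\section{The rigidity theorem}\label{sec:rigidity}

This section proves an approximate converse to Lemma~\ref{lem:yes}.

\begin{thm}\label{thm:rigidity}
Let $\cP$ be a standard problem. Let $C\ne0$ and $D$ be tensors over a field $\F$, where $D$ has size $d$ and its first four factors are one-dimensional. If
\[
T_\cP^{\boxtimes n}\boxtimes D\boxtimes C\dgn S_\cP^{\boxtimes n}\boxtimes C,
\]
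then $\log d\ge n\Delta(\cP)$.
\end{thm}

The idea is that each repeated chart gives the tensor a block decomposition, and a dimension count shows that the degeneration respects it. The two decompositions together isolate single terms, so no cancellation can occur.

\subsection{The adjoint algebra}

For $R\in V_1\otimes\dots\otimes V_k$, put
\[
\Adj(R)=\{(a,b)\in\End(V_1)\times\End(V_2)^{\mathrm{op}}\mid a\cdot_1R=b\cdot_2R\}.
\]
This is a unital subalgebra, because operators on different factors commute.

\begin{lem}\label{lem:adj}
Let $R=\sum_{x\in X}[x]\otimes[x]\otimes R_x$, where the $R_x$ are linearly independent tensors on the factors $3,\dots,k$. Let $C$ be concise. Then $R\boxtimes C$ is concise in the factors $1$ and $2$. Moreover, $\Adj(R\boxtimes C)$ is the algebra $\Adj(C)^X$ of block diagonal pairs with all blocks in $\Adj(C)$.
\end{lem}

\begin{proof}
Write operators on the first two factors as block matrices $a=(a_{xy})$ and $b=(b_{xy})$. The coefficient of $[x]\otimes[y]$ in the equation $a\cdot_1(R\boxtimes C)=b\cdot_2(R\boxtimes C)$ reads
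\[
R_y\otimes(a_{xy}\cdot_1C)=R_x\otimes(b_{yx}\cdot_2C).
\]
For $x\ne y$, linear independence makes both sides zero, and conciseness gives $a_{xy}=b_{yx}=0$. For $x=y$, the equation says that $(a_{xx},b_{xx})\in\Adj(C)$. Taking $b=0$ or $a=0$ in this computation proves conciseness.
\end{proof}

\subsection{Extracting a code}

Let $K=\F((\eps))$ and $\cO=\F[[\eps]]$. For a subspace $L\subseteq K^r$, let $\overline L\subseteq\F^r$ be the reduction of $L\cap\cO^r$ modulo $\eps$. The module $L\cap\cO^r$ is a direct summand of $\cO^r$, so
\begin{equation}\label{eq:limit}
\dim_\F\overline L=\dim_KL.
\end{equation}

\begin{lem}\label{lem:extract}
Let $\cP,C,D,d$ be as in Theorem~\ref{thm:rigidity}, and let $C$ have size $c$. Suppose that $T_\cP\boxtimes D\boxtimes C\dgn S_\cP\boxtimes C$. Then there is a function $\varphi:W\to U$ such that, for every party $v$ and every $z\in U_v$, the set
\[
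\{q_vw\mid p_v\varphi(w)=z\}
\]
has at most $cd$ elements.
\end{lem}

\begin{proof}
We may assume that $\F$ is algebraically closed and that $C$ is concise. Note that $D\ne0$. Write $C_v,D_v$ for the factors of $C,D$. Let $A_v$ be the maps of the degeneration, and put
\[
R=T_\cP\boxtimes D\boxtimes C,\qquad R_\eps=\Big(\bigotimes_vA_v\Big)R,\qquad R_0=S_\cP\boxtimes C.
\]
Thus $R_\eps$ has entries in $\cO$ and reduces to $R_0$.

Lemma~\ref{lem:adj} applies to both $T_\cP\boxtimes D$ and $S_\cP$. In the first case, party $5$ ensures that the tensors $R_x$ have disjoint nonempty supports. In the second case, party $3$ does. Hence
\[
\Adj(R)=\Adj(C)^{U_1},\qquad \Adj(R_0)=\Adj(C)^W.
\]
These algebras have the same dimension, because $|U_1|=|W|$.

\emph{Step 1: the first algebra reduces to the second.} The tensor $R_0$ is concise in the factors $1$ and $2$, and therefore so is $R_\eps$. Thus $A_1$ and $A_2$ are surjective over $K$. They are square matrices, since parties $1,2$ are tight and $D_1,D_2$ are one-dimensional. So they are invertible, and we can define
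\[
B=\{(A_1aA_1^{-1},A_2bA_2^{-1})\mid(a,b)\in\Adj(R)\otimes K\}\subseteq\Adj(R_\eps).
\]
Let $\Lambda\subseteq B$ be the $\cO$-algebra of pairs with entries in $\cO$. Reducing the defining equation of $\Adj(R_\eps)$ modulo $\eps$ gives $\overline B\subseteq\Adj(R_0)$. The dimensions agree by \eqref{eq:limit}, so
\[
\Lambda/\eps\Lambda=\overline B=\Adj(R_0).
\]

\emph{Step 2: idempotents.} The semisimple quotient of $\Adj(C)$ is a product of matrix algebras $M_{m_i}(\F)$. Let $m=\sum_im_i$. Then $\Adj(C)$ contains $m$ nonzero orthogonal idempotents with sum $1$, and $\Adj(C)\otimes K$ contains no larger family of nonzero orthogonal idempotents.

Place these $m$ idempotents in each of the $|W|$ blocks of $\Adj(R_0)$. Since $\Lambda$ is $\eps$-adically complete, they lift to $m|W|$ nonzero orthogonal idempotents of $\Lambda$ \cite[\S21]{Lam}. Now $B$ is a product of $|W|$ copies of $\Adj(C)\otimes K$, indexed by $U_1$, so it contains no larger such family. Each lift therefore lies in a single factor of this product. Otherwise we could split it into its components and enlarge the family.

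The same argument applies to the factors $3$ and $4$. Choose one of the $m$ idempotents for the factors $1,2$, and one of the corresponding idempotents for the factors $3,4$, so that their components $e\in\End(C_1)$ and $f\in\End(C_3)$ satisfy
\[
C'=e\cdot_1f\cdot_3C\ne0.
\]
This is possible because each family sums to $1$. For every $w\in W$, we have found matrices $\tilde e,\tilde f$ over $\cO$ that reduce to $\pi_w\otimes e$ and $\pi_w\otimes f$, and that satisfy
\[
\tilde eA_1=A_1(\pi_x\otimes a),\qquad\tilde fA_3=A_3(\pi_y\otimes a')
\]
for some $x\in U_1$, $y\in U_3$ and some operators $a,a'$ over $K$.

\emph{Step 3: single terms.} The tensor $R^w=\tilde e\cdot_1\tilde f\cdot_3R_\eps$ has entries in $\cO$. It reduces to
\begin{equation}\label{eq:term}
\Big(\bigotimes_v\,[q_vw]\Big)\boxtimes C'\ne0.
\end{equation}
On the other hand,
\[
R^w=\Big(\bigotimes_vA_v\Big)\big((\pi_x\cdot_1\pi_y\cdot_3T_\cP)\boxtimes D\boxtimes(a\cdot_1a'\cdot_3C)\big).
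\]
So there is a $u\in U$ with $\alpha u=x$ and $\beta u=y$. It is unique because $\ker\alpha\cap\ker\beta=0$. Define $\varphi(w)=u$. Then $\pi_x\cdot_1\pi_y\cdot_3T_\cP$ is the single term $\bigotimes_v[p_v\varphi(w)]$.

Fix $v$ and $z\in U_v$. Let $L$ be the $K$-span of $A_v([z]\otimes D_v\otimes C_v)$, which has dimension at most $cd$. Suppose that $p_v\varphi(w)=z$. Contracting all factors of $R^w$ other than $v$ with coordinate functionals gives vectors of $L$ with entries in $\cO$. By \eqref{eq:term}, the space $\overline L$ then contains $[q_vw]\otimes\gamma$ for some $\gamma\ne0$. Vectors of this form with distinct $q_vw$ are linearly independent, so \eqref{eq:limit} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Reusing the catalyst $j$ times gives
\[
T_\cP^{\boxtimes jn}\boxtimes D^{\boxtimes j}\boxtimes C\dgn S_\cP^{\boxtimes jn}\boxtimes C.
\]
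Apply Lemma~\ref{lem:extract} to the problem on $U^{jn},W^{jn}$. Let $\omega$ be uniform, and put $\xi=\varphi(\omega)$. Then $H(q_v\omega\mid p_v\xi)\le\log c+j\log d$ for every $v$, where $c$ is the size of $C$. Hence
\[
jn\Delta(\cP)\le\log c+j\log d.
\]
Divide by $j$ and let $j\to\infty$.
\end{proof}

\begin{rem}\label{rem:slack}
The condition on $D$ is what makes $A_1,\dots,A_4$ invertible. Without it, a restriction need not respect blocks. For example, $\sum_{i=1}^r[i]^{\otimes3}$ is the multiplication tensor of the algebra of functions on $r$ points of a line. Multiplying polynomials by evaluation at $2r-1$ other points exhibits it as a restriction of $\sum_{i=1}^{2r-1}[i]^{\otimes3}$, in which the first two matrices have no zero entries.
\end{rem}

\section{The coding problem of a group presentation}\label{sec:groups}

\subsection{Partial Dowling geometries}

A \emph{triangular presentation} consists of
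\begin{itemize}
\item a finite set $\Sigma$ with an involution $s\mapsto s^{-1}$ and an element $e=e^{-1}$, and
\item a set $\mathcal R\subseteq\Sigma^3$ containing every triple $(s,s^{-1},e)$.
\end{itemize}
It presents the group $G$ with generators $\Sigma$, subject to $e=1$ and to $ss's''=1$ for $(s,s',s'')\in\mathcal R$.

Let $E$ consist of the symbols $b_1,b_2,b_3$ and the symbols $s_{ij}$ for $s\in\Sigma$ and $1\le i<j\le3$. For $i<j$, write $s_{ji}$ for $(s^{-1})_{ij}$. Throughout this section, $(i,j,l)$ ranges over the permutations of $(1,2,3)$.

\begin{thm}[Yashfe {\cite[Sections 5--7]{Yashfe}}]\label{thm:yashfe}
Let $f$ be an almost entropic polymatroid on $E$ such that:
\begin{enumerate}
\item $f(I)=|I|$ for $I\subseteq\{b_1,b_2,b_3\}$;
\item $f(s_{ij})=1$ and $f(b_i,s_{ij})=f(b_i,b_j,s_{ij})=2$ for $s\in\Sigma$;
\item $f(s_{ij},s'_{jl},s''_{li})=2$ for $(s,s',s'')\in\mathcal R$.
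\end{enumerate}
If $g\in\Sigma$ is trivial in $G$, then $f(g_{12},e_{12})=1$.
\end{thm}

In the language of \cite{Yashfe}, the hypotheses make $(E,f,\Sigma)$ a partial Dowling geometry of rank $3$ whose relators include $\mathcal R$. The function $f$ need not be integral. The lifting theorem and the product-closed extension theorem of that paper embed it in a geometry whose parallelism classes form a group. The relations of $G$ hold in that group, so $g$ is parallel to $e$.

\subsection{Masking the variables}

Fix $g\in\Sigma$, and let $E^+=E\sqcup\{t\}$. Give each $a\in E$ the weight $\mu_a=2$, and put $\mu_t=1$. Consider the following \emph{rules} $I\to a$, in each of which $a\notin I$:
\[
\begin{array}{ll}
\{b_i,b_j\}\to s_{ij},\quad\{b_i,s_{ij}\}\to b_j&\text{for }s\in\Sigma,\\[2pt]
\{s_{ij},s'_{jl}\}\to s''_{li}&\text{for }(s,s',s'')\in\mathcal R,\\[2pt]
\{g_{12},e_{12},t\}\to b_2.&
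\end{array}
\]

\begin{construction}\label{con:group}
The problem $\cP_g$ is defined as follows. The space $W$ has coordinates $m\in\F_2^6$ and $z_a\in\F_2^{\mu_a}$ for $a\in E^+$. The space $U$ has coordinates $m'\in\F_2^6$ and $z'_a,y_a\in\F_2^{\mu_a}$ for $a\in E^+$. With $J=\{b_1,b_2,b_3\}$, the parties are:
\[
\begin{array}{c|l|l|l}
\text{type}&\text{sees}&\text{wants}&\\\hline
\alpha&m',z'&m,z&\\
\beta&m',y&m,z&\\
\mathrm{I}&z'_a&z_a&\text{for each }a\in E^+\\
\mathrm{II}&m',y_a&m,z_a&\text{for each }a\in E^+\\
\mathrm{III}&z'_J,y_J&m&\\
\mathrm{IV}&z'_I,y_I,y_a&z_a&\text{for each rule }I\to a
\end{array}
\]
The first two parties form a pair of charts. All the maps are coordinate projections.
\end{construction}

\begin{lem}\label{lem:complete}
If $g$ is nontrivial in some finite quotient $Q$ of $G$, then $\cP_g$ has a linear solution.
\end{lem}

\begin{proof}
Let $n=|Q|$, and let $M$ be the direct sum of two copies of the regular representation of $Q$ over $\F_2$. At length $n$, regard $m$ as a triple $(m_1,m_2,m_3)\in M^3$. The kernel of $1+g$ on $M$ has dimension $2n/\operatorname{ord}_Q(g)\le n$. Choose a linear map $\tau:M\to\F_2^n$ that is injective on this kernel. Define
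\[
X_{b_i}=m_i,\qquad X_{s_{ij}}=m_i+sm_j\quad(i<j),\qquad X_t=\tau(m_2).
\]
For $i>j$ this gives $X_{s_{ij}}=s^{-1}(m_i+sm_j)$. So in all cases, $X_{s_{ij}}$ and $m_i+sm_j$ determine each other.

We claim that $X_I$ determines $X_a$ for every rule $I\to a$. This is clear for the first line of rules. For the second, $ss's''=1$ gives
\[
(m_i+sm_j)+s(m_j+s'm_l)+ss'(m_l+s''m_i)=0.
\]
For the third, $X_{g_{12}}+X_{e_{12}}=(1+g)m_2$, and this together with $\tau(m_2)$ determines $m_2$.

Now put $m'=m$, $z'=z$ and $y_a=z_a+X_a$. A party that sees $m'$ can compute every $X_a$, and so recovers $z_a$ from $y_a$. A party that sees $z'_I,y_I$ knows $X_I$. If $I=J$, this is $m$. If $I\to a$ is a rule, it gives $X_a$, and then $y_a$ gives $z_a$. Thus every party obtains what it wants.
\end{proof}

\begin{lem}\label{lem:sound}
If $g$ is trivial in $G$, then $\Delta(\cP_g)>0$.
\end{lem}

\begin{proof}
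Suppose that $\Delta(\cP_g)=0$. Take a sequence of pairs $\omega=(m,z)$, $\xi=(m',z',y)$ approaching the infimum. Divide all joint entropies of their coordinates by twice the length, and pass to a subsequence along which they converge. Denote the limit by $h$. Then $m$ and the $z_a$ are independent for $h$, and
\[
h(m)=3,\qquad h(z_a)=\mu_a/2,\qquad h(y_a)\le\mu_a/2.
\]
The parties of types I and II are tight. So \eqref{eq:tight} gives
\begin{equation}\label{eq:mask}
h(z'_a\mid z_a)=0,\qquad h(y_a\mid m,z_a)=0.
\end{equation}

Define an almost entropic polymatroid on $E^+$ by $f(I)=h(y_I\mid z)$. Then $f(a)\le1$ for $a\in E$, and $f(t)\le\frac12$. The party of type III and \eqref{eq:mask} give $h(m\mid y_J,z)=0$. Hence $f(J)=3$.

Let $I\to a$ be a rule. Its party gives $h(z_a\mid z_I,y_I,y_a)=0$. Since $a\notin I$, equation \eqref{eq:mask} also gives
\[
h(z_a\mid z_I,y_I)\ge h(z_a\mid z_I,m)=\mu_a/2.
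\]
Expanding $h(y_a,z_a\mid z_I,y_I)$ in two ways, we obtain
\[
h(y_a\mid z_I,y_I,z_a)=h(y_a\mid z_I,y_I)-h(z_a\mid z_I,y_I)\le0.
\]
Thus $f(I\cup\{a\})=f(I)$ for every rule.

We now check the hypotheses of Theorem~\ref{thm:yashfe}. The first follows from $f(J)=3$ and $f(b_i)\le1$. The first line of rules gives
\[
f(b_i,s_{ij})=f(b_i,b_j,s_{ij})=f(b_i,b_j)=2,
\]
which forces $f(s_{ij})=1$. The same rules give $f(b_j,s_{ij},s'_{jl})=3$, so $f(s_{ij},s'_{jl})=2$. The second line of rules then gives the third hypothesis.

The theorem yields $f(g_{12},e_{12})=1$, and hence $f(g_{12},e_{12},t)\le\frac32$. But by the rules, these three elements determine $b_2$, and then $b_1$. So their rank is at least $2$, a contradiction.
\end{proof}

\section{Sixteen parties suffice}\label{sec:sixteen}

We now merge any number of parties into one, which serves each original party on a separate block of coordinates. A bounded number of additional parties force the blocks to be nearly independent, and to have nearly the same entropies.

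Let $\cP$ be a coding problem with charts $\alpha,\beta$. Index its parties by $c\in\mathbb{Z}/k$. For any $\F_2$-vector space $V$, let $\sigma$ be the cyclic shift $(\sigma x)_c=x_{c+1}$ of $V^k$. Consider the five surjective linear maps $\lambda$ that send $(x,x')\in V^k\oplus V^k$ to
\begin{equation}\label{eq:forms}
x,\qquad x',\qquad x+x',\qquad x+\sigma x',\qquad x_0.
\end{equation}
They commute with every linear map $V\to V'$ applied block by block.

\begin{construction}
The problem $\widehat\cP$ has spaces $U^k\oplus U^k$ and $W^k\oplus W^k$. Its parties are:
\begin{itemize}
\item two copies each of $(\alpha,\id)$ and $(\beta,\id)$, and the party $(\id,0)$;
\item the parties $(\alpha\lambda,\lambda)$ and $(\beta\lambda,\lambda)$, for each $\lambda$ in \eqref{eq:forms};
\item one party with maps $(x,x')\mapsto(p_cx_c)_c$ and $(x,x')\mapsto(q_cx_c)_c$.
\end{itemize}
This is a standard problem with $5+10+1=16$ parties.
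\end{construction}

\begin{thm}\label{thm:sixteen}
If $\cP$ has a linear solution, then so does $\widehat\cP$. Moreover,
\[
\Delta(\cP)\le51k^2\,\Delta(\widehat\cP).
\]
\end{thm}

\begin{proof}
Apply a linear solution $\varphi$ of $\cP$ to each of the $2k$ blocks. Then $\alpha\lambda\varphi w=\alpha\varphi\lambda w$ determines $\lambda w$, and likewise for $\beta$. The other six parties are satisfied block by block. This proves the first claim.

For the second, take a pair $(\omega,\xi)$ of length $n$ for $\widehat\cP$, and let $\delta$ be the largest of its sixteen conditional entropies. Put $V=W^n\oplus U^n$, and regard $(\omega,\xi)$ as a random element $(X,X')$ of $V^k\oplus V^k$. Write $X_c=(\omega_c,\xi_c)$. We show that the pair $(\omega_0,\xi_0)$ has error at most $51k^2\delta$ at every party of $\cP$.

The parties $(\alpha\lambda,\lambda)$ and $(\beta\lambda,\lambda)$ are tight, and together they see $\lambda\xi$. By \eqref{eq:tight}, we have $H(\lambda\xi\mid\lambda\omega)\le2\delta$ for each $\lambda$ in \eqref{eq:forms}. Put $r=n\dim W$. For $\rho\in\{1,\sigma\}$ we get
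\[
H(X),\ H(X'),\ H(X+\rho X')\le kr+2\delta,\qquad H(X_0)\le r+2\delta.
\]
Also $H(X,X')\ge H(\omega)=2kr$. So each of the mutual informations
\[
I(X;X'),\qquad I(X+\rho X';X'),\qquad I(X+X';X)
\]
is at most $4\delta$.

For any linear map $L$ on $V^k$, it follows that
\begin{align*}
H(L\rho X')&\le H(L\rho X'\mid X)+4\delta\le H\big(L(X+\rho X')\big)+4\delta\\
&\le H\big(L(X+\rho X')\mid X'\big)+8\delta\le H(LX)+8\delta.
\end{align*}
The same argument, with $\rho=1$ and the roles of $X,X'$ exchanged, gives $H(LX)\le H(LX')+8\delta$. Apply this to $L\sigma$, and combine it with the case $\rho=\sigma$. The result is
\[
H(L\sigma X)\le H(LX)+16\delta.
\]
Taking $L$ to depend on a single block and going around the cycle, we conclude that
\begin{equation}\label{eq:shift}
|H(MX_c)-H(MX_0)|\le16k\delta
\end{equation}
for every $c$ and every linear map $M$ on $V$.

In particular $H(X_c)\le r+18k\delta$. Since $H(X)\ge kr$, the blocks of $X$ have total correlation at most $18k^2\delta$. Now
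\begin{multline*}
\sum_cH(q_c\omega_c\mid p_c\xi_c)=H\big((q_c\omega_c)_c\mid(p_c\xi_c)_c\big)\\
+\TC\big((q_c\omega_c,p_c\xi_c)_c\big)-\TC\big((p_c\xi_c)_c\big).
\end{multline*}
The first term on the right is the error of the last party of $\widehat\cP$. The second is at most the total correlation of the blocks of $X$. So the sum is at most $\delta+18k^2\delta$.

Each summand on the left is a difference of entropies of two linear images of $X_c$. By \eqref{eq:shift},
\[
H(q_c\omega_0\mid p_c\xi_0)\le\delta+18k^2\delta+32k\delta\le51k^2\delta
\]
for every $c$. Since $\omega_0$ is uniform on $W^n$, the inequality between the defects follows.
\end{proof}

\section{The main undecidability result}\label{sec:main}

We use the following form of the unsolvability of the word problem. It goes back to Slobodskoi \cite{Slobodskoi} and Kharlampovich; see \cite[Section~2]{BW}.

\begin{thm}\label{thm:insep}
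There is a finitely presented group $G$ for which the following two sets of words are recursively inseparable: the words trivial in $G$, and the words nontrivial in some finite quotient of $G$. That is, no decidable set contains one of them and is disjoint from the other.
\end{thm}

The next statement is a stronger version of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:reduction}
From a finite presentation of a group $G$ and a word $g$, one can compute tensors $T,S$ of order $16$, with entries in $\{0,1\}$, such that the following hold.
\begin{enumerate}
\item[(a)] If $g$ is nontrivial in a finite quotient of $G$, there is an $n\ge1$ such that $T^{\boxtimes n}\ge S^{\boxtimes n}$ over every field. Over $\mathbb{C}$ this conversion can be made by LOCC.
\item[(b)] If $g$ is trivial in $G$, there is an $\eta>0$ with the following property. Suppose that, over some field,
\[
T^{\boxtimes n}\boxtimes D\boxtimes C\dgn S^{\boxtimes n}\boxtimes C,
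\]
where $C\ne0$ and the first four factors of $D$ are one-dimensional. Then $D$ has size at least $2^{\eta n}$.
\end{enumerate}
One can also compute products of GHZ states $T,S$ with these properties, whose order depends on the input.
\end{thm}

\begin{proof}
First we make the presentation triangular. Add a generator for each prefix of $g$ and of the relators, with $e$ standing for the empty prefix, and add formal inverses. Impose the triples $(s,s^{-1},e)$. Whenever a prefix $p'$ is a prefix $p$ followed by a letter $s$, impose $(p,s,p'^{-1})$. Whenever $p$ is an entire relator, impose $(p,e,e)$. This presents the same group, and $g$ is now a generator.

Let $\cP_g$ be the problem of Construction~\ref{con:group}, and let $T,S$ be the tensors of $\widehat{\cP_g}$. Part (a) follows from Lemma~\ref{lem:complete}, Theorem~\ref{thm:sixteen} and Lemma~\ref{lem:yes}. In part (b), Lemma~\ref{lem:sound} and Theorem~\ref{thm:sixteen} show that $\eta=\Delta(\widehat{\cP_g})$ is positive, and Theorem~\ref{thm:rigidity} applies.

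For the last claim, make $\cP_g$ itself standard and use its tensors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} to the group of Theorem~\ref{thm:insep}. In case (a), properties (1) and (3) hold. Property (2) holds as well, with the usual catalyst
\[
C=\bigoplus_{i=0}^{n-1}T^{\boxtimes i}\boxtimes S^{\boxtimes(n-1-i)}.
\]
Indeed, $T\boxtimes C$ and $S\boxtimes C$ have the same summands, except that the first has $T^{\boxtimes n}$ where the second has $S^{\boxtimes n}$.

In case (b), all three properties fail, even for degeneration. A decision procedure for any one of them would therefore separate the two sets of words in Theorem~\ref{thm:insep}.
\end{proof}

\begin{cor}\label{cor:locc}
For sixteen-party stabilizer states $T,S$, it is undecidable whether there is an $n\ge1$ such that $n$ copies of $T$ can be converted exactly into $n$ copies of $S$ by LOCC.

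Over $\mathbb{C}$, no computable function of $(T,S)$ bounds the least $n$ in Theorem~\ref{thm:main}(1) whenever such an $n$ exists. The same is true of the least size of a catalyst in Theorem~\ref{thm:main}(2).
\end{cor}

\begin{proof}
Any single branch of an exact LOCC protocol gives a restriction. So the LOCC property holds in case (a) of Theorem~\ref{thm:reduction} and fails in case (b), and we conclude as before.

With a bound on $n$, or on the size of $C$, the property in question becomes a first-order sentence about the field $\mathbb{C}$. Such sentences are decidable, so a computable bound would contradict Theorem~\ref{thm:main}.
\end{proof}

\end{document}
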